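\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bl}{{\bar\lambda}}

\begin{document}
\title{The Andersen filtration in non-dominant directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Soergel described the layers of the Andersen filtration in category
$\mathcal O$ by Kazhdan--Lusztig polynomials when the deformation
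direction is $\rho$. Williamson extended this to strictly dominant
directions and showed that it fails in general. We treat all real
regular directions. If $\ell\ge1$ reflection hyperplanes separate the
direction from the dominant or from the antidominant chamber, then the
Andersen filtration differs from the grading filtration by at most
$\ell-1$ steps. This bound is optimal for every $\ell$. In particular
Soergel's formula, and the equality of the Jantzen and radical
filtrations, hold throughout all chambers adjacent to those two. In
types $D_n$ with $n\ge5$ and $E_6,E_7,E_8$, each remaining chamber
contains a direction for which both statements fail.
\end{abstract}

\section{Deformations along a line}

\begin{Remark}
This section fixes notation and recalls what we need from \cite{SA}.
Let $\fg$ be a complex semisimple Lie algebra with a Borel subalgebra,
a Cartan subalgebra $\fh$ in it, and Weyl group $W$. We write
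$\Phi\supset\Phi^+$ for the coroots and the positive coroots, regarded
as linear forms on $\fh^*$. A point $\gamma\in\fh^*$ is
\textbf{regular} if no element of $\Phi$ vanishes on it, and
\textbf{real} if all elements of $\Phi$ are real on it. The real
regular points are the union of the open chambers $wC$, where $C$ is
the dominant chamber.
\end{Remark}

\begin{Remark}\label{deform}
Fix a regular $\gamma$. The map $f\mapsto f(t\gamma)$ makes
$T=\CC[[t]]$ an algebra over the polynomial functions on $\fh^*$. The
Verma module $\Delta(\mu)$, its dual $\nabla(\mu)$ and the
indecomposable tilting module $K(\nu)$ then have deformations
$\Delta_T(\mu)$, $\nabla_T(\mu)$ and $K_T(\nu)$. Composition is a
pairing of free $T$-modules of finite rank
\begin{multline*}
\Hom(\Delta_T(\mu),K_T(\nu))\times\Hom(K_T(\nu),\nabla_T(\mu))\\
\longrightarrow\Hom(\Delta_T(\mu),\nabla_T(\mu))=T .
\end{multline*}
All three modules are compatible with base change. In particular the
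first one specializes to $\Hom_\fg(\Delta(\mu),K(\nu))$ at $t=0$.
\end{Remark}

\begin{Remark}\label{blocks}
Let $\lambda\in\fh^*$ be $\rho$-dominant, that is,
$\alpha(\lambda+\rho)\notin\mathbb Z_{<0}$ for all $\alpha\in\Phi^+$.
Let $\Phi_\bl$ be the set of coroots that are integral on $\lambda$,
and $W_\bl$ its Weyl group, with length function $l$ and longest
element $w_\bl$. Let $W_\lambda\subset W_\bl$ be the stabilizer of
$\lambda$ under the dot action. For $x,y\in W_\bl$ longest in their
cosets modulo $W_\lambda$, put
\[
H^\lambda_{y,x}=\Hom_\fg\bigl(\Delta(w_\bl y\cdot\lambda),
K(w_\bl x\cdot\lambda)\bigr).
\]
Every nonzero space $\Hom_\fg(\Delta(\mu),K(\nu))$ is of this form. We
write the Kazhdan--Lusztig polynomials of $W_\bl$ as
$v^{l(x)-l(y)}P_{y,x}(v^{-2})=\sum_i h^i_{y,x}v^i$.
\end{Remark}

\section{The Andersen filtration}

\begin{Definition}
Following \cite{An,SA}, consider those
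$f\in\Hom(\Delta_T(\mu),K_T(\nu))$ all of whose pairings in
\ref{deform} are divisible by $t^i$. Their specializations at $t=0$
form the $i$-th step $F^i_\gamma$ of the \textbf{Andersen filtration
in the direction $\gamma$}. For $i\le0$ this is the whole space. The
filtration depends only on the line $\CC\gamma$.
\end{Definition}

\begin{Remark}
The main theorem of \cite{SA} is the formula
\begin{equation}\label{formula}
\dim F^i_\gamma H^\lambda_{y,x}/F^{i+1}_\gamma H^\lambda_{y,x}
=h^i_{y,x}
\end{equation}
for $\gamma=\rho$. The local hard Lefschetz theorem of Williamson
\cite{W} gives it for all $\gamma\in C$. Soergel and Fiebig had
conjectured local hard Lefschetz for every regular direction, but
Williamson found a counterexample for $\mathfrak{sl}_4$; see
\cite[\S\S1.2, 1.6]{W}. Dependence on the direction has since been
observed for graded affine Hecke algebras as well \cite{Ci}. Our aim is
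to control the filtration outside the dominant chamber, where the torus
action used in \cite{SA} need not be contracting.
\end{Remark}

\begin{Definition}
Let $\gamma$ be real and regular. Among the elements of
$\Phi_\bl\cap\Phi^+$, count those which are negative on $\gamma$ and
those which are positive on $\gamma$. The smaller of the two numbers is
the \textbf{index} $\ind_\lambda(\gamma)$. We put
$\ind(\gamma)=\ind_0(\gamma)$, so that
$\ind_\lambda(\gamma)\le\ind(\gamma)$. The chambers of index at most
one are $\pm C$ and $\pm sC$ with $s$ a simple reflection.
\end{Definition}

\begin{Theorem}[Arbitrary real directions]\label{main}
Let $\gamma$ be real and regular, let $\lambda,x,y$ be as in
\ref{blocks}, and put $d=\max(\ind_\lambda(\gamma)-1,0)$. Let
$G^\bullet$ be the grading filtration of $H^\lambda_{y,x}$ defined in
\ref{dictionary}; it is independent of $\gamma$, and its $i$-th layer
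has dimension $h^i_{y,x}$.
\begin{enumerate}
\item For all $i$ we have $G^{i+d}\subset F^i_\gamma\subset G^{i-d}$,
and hence
\[
\sum_{j\ge i+d}h^j_{y,x}\;\le\;\dim F^i_\gamma H^\lambda_{y,x}
\;\le\;\sum_{j\ge i-d}h^j_{y,x}.
\]
In particular \eqref{formula} holds whenever
$\ind_\lambda(\gamma)\le1$.
\item For every $\ell\ge2$ there are a direction of index $\ell$ and a
pair $x,y$ in the principal block of $\mathfrak{so}_{2\ell+2}$ for
which both inequalities become false if $d=\ell-1$ is replaced by
$d-1$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Good chambers]\label{chambers}
Call a chamber \textbf{good} if \eqref{formula} holds in the principal
block for all $x,y$ and for all $\gamma$ in the chamber.
\begin{enumerate}
\item In types $D_n$ with $n\ge5$ and $E_6,E_7,E_8$, a chamber is good
if and only if its index is at most one.
\item In type $A_n$ with $n\ge4$, a good chamber has index at most one
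or is of the form $\pm ss'C$ for two distinct commuting simple
reflections $s,s'$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Theorem \ref{main} covers all types and all blocks, singular and
non-integral ones included. The restriction to real directions cannot
be dropped, see \ref{complex}. The classification in \ref{chambers} is
less complete. We do not decide whether the chambers $\pm ss'C$ in type
$A$ are good, and we do not classify the good chambers in small rank or
in the types that are not simply laced.
\end{Remark}

\begin{Remark}
The Jantzen filtration $J^\bullet_\gamma$ of a Verma module also
depends on a direction. For $\gamma=\rho$ it is the radical filtration
by Beilinson and Bernstein \cite{BB}. Deodhar asked whether it is
independent of $\gamma$ \cite[5.3]{Ja}, and Williamson's example shows
that it is not. By the work of K\"ubel \cite{K1,K2}, as explained in
\cite[\S\S1.5, 1.6]{W}, the Jantzen filtrations in the principal block
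are the radical filtrations exactly when local hard Lefschetz holds in
the given direction. By \ref{exact} this is equivalent to
\eqref{formula}. Our theorems therefore have the following consequence.
\end{Remark}

\begin{Corollary}
If $\ind(\gamma)\le1$, then $J^i_\gamma\Delta=\operatorname{rad}^i\Delta$
for all $i$ and all Verma modules $\Delta$ in the principal block. In
types $D_n$ with $n\ge5$ and $E_6,E_7,E_8$, every chamber of larger
index contains a direction for which this is false.
\end{Corollary}

\section{Filtered spaces with a form}

\begin{Definition}
Let $V$ be a finite dimensional real or complex vector space with a
nondegenerate symmetric bilinear form and a finite increasing
filtration $(V_m)_{m\in\mathbb Z}$. For $k\ge0$ we say that $V$ has
\textbf{defect at most $k$} if
\[
V_m\cap V_{m+2k}^\perp=0\qquad\text{for all }m .
\]
The \textbf{primitive spaces} of $V$ are the spaces
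$V_m\cap V_{m-2}^\perp$. A real $V$ is called \textbf{definite} if the
form is definite on each primitive space.
\end{Definition}

\begin{Remark}
A definite space has defect zero, because a vector in
$V_m\cap V_m^\perp$ is primitive and isotropic. The property of having
defect at most $k$ passes to orthogonal direct sums and is unchanged by
rescaling the form.
\end{Remark}

\begin{Remark}\label{lattice}
Let $A=\RR[t]$ or $\CC[t]$ with $\deg t=2$. Let $M$ be a graded free
$A$-module of finite rank with a symmetric $A$-valued form of degree
zero and nonzero determinant. Then $V=M/(t-1)M$ is a space as above,
with $V_m$ spanned by the images of the homogeneous elements of degree
at most $m$. The space $M/tM$ has two decreasing filtrations. The
subspace $\mathsf G^n$ is its part in degrees at least $n$, and
$\mathsf F^n$ is the image of
$\{b\in M\mid\langle b,M\rangle\subset t^nA\}$.
\end{Remark}

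\begin{Lemma}\label{smith}
\begin{enumerate}
\item If $V$ has defect at most $k$, then
$\mathsf G^{n+k}\subset\mathsf F^n\subset\mathsf G^{n-k}$ for all $n$.
\item We have $\dim\mathsf F^n=\dim\mathsf G^n$ for all $n$ if and only
if $V$ has defect zero.
\item If $M$ has two generators, of degrees $m$ and $m'$, and $V$ does
not have defect zero, then the only nonzero layer of $\mathsf F$ has
number $(m+m')/2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Homogeneous row and column operations on the Gram matrix give
homogeneous bases $(b_j)$ and $(b'_j)$ of $M$, of degrees $m_j$ and
$m'_j$, with
\[
\langle b_i,b'_j\rangle=\delta_{ij}t^{n_j},\qquad n_j=(m_j+m'_j)/2 .
\]
The $m'_j$ are a permutation of the $m_j$. The space $\mathsf F^n$ is
spanned by the $b_j$ with $n_j\ge n$, and $\mathsf G^n$ by those with
$m_j\ge n$.

If $m'_j>m_j+2k$, then $b_j$ gives a nonzero vector in
$V_{m_j}\cap V_{m_j+2k}^\perp$. The same holds with the two bases
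exchanged. So defect at most $k$ implies $|n_j-m_j|\le k$, which proves
(1) and one implication in (2).

If $m_j=m'_j$ for all $j$, then the two bases restrict to dual bases of
each $V_m$, and the defect is zero. This proves (3). Finally, if the
dimensions in (2) agree, then the $n_j$ are a permutation of the $m_j$,
and
$\sum(m_j-m'_j)^2=2\sum m_j^2+2\sum m_j'^2-4\sum n_j^2=0$.
\end{proof}

\section{Local forms on bimodules}

\begin{Remark}
In this section and the next, $(W,S)$ is an arbitrary Coxeter system
with $S$ finite, acting on a real vector space $E$ as in
\cite[\S3]{W}. The roots $\Phi\supset\Phi^+$ are linear forms on $E$,
and $C\subset E$ is the open cone on which the simple roots $\alpha_s$
are positive. Rescaling the roots by positive constants or adding a
trivial summand to $E$ does not affect what follows. Thus an integral
Weyl group acting on the real points of $\fh^*$ is allowed, with the
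integral coroots in the role of roots.

Let $R$ be the ring of polynomial functions on $E$, with linear forms
in degree two, and put $\partial_sf=(f-sf)/\alpha_s$. A symmetric form
$B\times B\to R$ of degree zero on a graded $R$-bimodule is
\textbf{invariant} if it is bilinear for the left action and satisfies
$\langle bf,b'\rangle=\langle b,b'f\rangle$. In that case
$B_sB=R\otimes_{R^s}B(1)$, where $(1)$ lowers degrees by one, carries
the \textbf{induced form}
\begin{equation}\label{induced}
\langle f\otimes b,f'\otimes b'\rangle
=ff'\,\partial_s\langle b,b'\rangle .
\end{equation}
For $y\in W$ we put
$\Gamma_yB=\{b\in B\mid bf=y(f)b\text{ for all }f\in R\}$.
\end{Remark}

\begin{Remark}\label{facts}
Let $B_x$ be the indecomposable self-dual Soergel bimodule attached to
$x\in W$. We use the following results of \cite{SB,EW}, with left and
right exchanged relative to \cite{EW}.
\begin{enumerate}
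\item Up to a scalar, $B_x$ has exactly one nonzero invariant form, and
it is nondegenerate. We take the intersection form, which is the
restriction of the form \eqref{induced} on the Bott--Samelson bimodule
of a reduced expression. It is well defined up to a positive scalar.
\item The left module $\Gamma_yB_x$ is graded free, with $h^i_{y,x}$
generators in degree $l(y)+i$. These degrees are congruent to $l(x)$
modulo two. The form on $\Gamma_yB_x$ becomes nondegenerate when the
roots are inverted, and the dual module is the stalk of $B_x$ at $y$;
see also \cite[\S1.2]{W}.
\item If $sx>x$, then $B_sB_x$ is an orthogonal direct sum of one copy
of $B_{sx}$ and of unshifted copies of bimodules $B_z$ with $z<x$ and
$l(z)\equiv l(x)+1$ modulo two. On each summand $B_z$, including
$B_{sx}$, the induced form is $(-1)^{(l(x)+1-l(z))/2}$ times a positive
multiple of the intersection form. These signs are the statement
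$S_\pm(z,x,s)$ of \cite[\S1.2]{EW}, which is proved there.
\end{enumerate}
\end{Remark}

\begin{Definition}
Let $B$ be $B_x$ or $B_sB_x$, and let $\gamma$ be a regular point of
$E$ or of its complexification. Apply \ref{lattice} to
$M=A\otimes_R\Gamma_yB$, where $R\to A$ is $f\mapsto f(t\gamma)$. We
denote the resulting filtered space by $V(B,y,\gamma)$. It is the fibre
of $\Gamma_yB$ at $\gamma$.
\end{Definition}

\begin{Theorem}[Williamson {\cite[Theorems 1.1 and 1.2]{W}}]\label{HR}
Let $\gamma\in C$ and $V=V(B_x,y,\gamma)$. For $m\equiv l(x)$ modulo
two, the form on $V_m\cap V_{m-2}^\perp$ is definite of sign
$(-1)^{l(y)+(l(x)-m)/2}$.
\end{Theorem}

\begin{Remark}\label{stalk}
Williamson states this for the stalk, so we indicate the translation.
The form identifies the fibre of the stalk at $\gamma$ with $V$. Using
dual bases, one sees that the elements of degree $-m$ in the stalk give
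$V_{m-2}^\perp$ and those of smaller degree give $V_m^\perp$. His
primitive space $P^{-m}$ is therefore our $V_m\cap V_{m-2}^\perp$. For
$y\le x$ the lowest degree of the stalk is $-l(x)$, which gives the
sign above. The degree $m=0$, which he omits, occurs only in the
trivial case $x=y=e$.
\end{Remark}

\begin{Corollary}\label{definite}
For $\gamma\in C$ the space $V(B_x,y,\gamma)$ is definite. If $sx>x$,
so is $V(B_sB_x,y,\gamma)$.
\end{Corollary}

\begin{proof}
The filtrations jump only in degrees of one parity, so it suffices to
consider those degrees. The first claim is then \ref{HR}. For the
second, the $m$-th primitive space is the orthogonal sum of the
primitive spaces of the summands $B_z$ in \ref{facts}(3). The sign on
each of these is
\[
(-1)^{(l(x)+1-l(z))/2}\,(-1)^{l(y)+(l(z)-m)/2}
=(-1)^{l(y)+(l(x)+1-m)/2},
\]
which does not depend on $z$.
\end{proof}

\section{Crossing a wall}

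\begin{Remark}
We compare $\gamma$ with $s\gamma$ by means of two adjoint maps of
degree one. Sending a degenerate vector along such a map into a space
with Hodge--Riemann relations is the idea behind the substitute for
weak Lefschetz in \cite{EW,W}. Here we apply it to the maps between
$B_s$ and the twisted bimodule $R_s$, which change the direction.
\end{Remark}

\begin{Proposition}\label{wall}
Let $\gamma\in E$ be regular and $s\in S$. Put $V=V(B_x,y,\gamma)$ and
$V'=V(B_sB_x,sy,s\gamma)$.
\begin{enumerate}
\item If $V'$ is definite, then $V$ has defect zero.
\item If $V'$ has defect at most $k$, then $V$ has defect at most
$k+1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $B=B_x$ and $\alpha=\alpha_s$. Define maps of degree one
\begin{align*}
r&\colon B\to B_sB, & r(b)&=\alpha\otimes b-1\otimes\alpha b,\\
g&\colon B_sB\to B, & g(f\otimes b)&=s(f)b .
\end{align*}
Both are linear for the right action. For the left action we have
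$g(fc)=s(f)g(c)$ and $r(fb)=s(f)r(b)$. The second identity is clear for
$f\in R^s$, and for $f=\alpha$ it follows from $\alpha^2\in R^s$.
Consequently $r(\Gamma_yB)\subset\Gamma_{sy}B_sB$ and
$g(\Gamma_{sy}B_sB)\subset\Gamma_yB$. Clearly $gr(b)=-2\alpha b$.
Moreover, with $p=\langle b,b'\rangle$, formula \eqref{induced} gives
\[
\langle r(b),f\otimes b'\rangle
=f\bigl(\alpha\,\partial_sp-\partial_s(\alpha p)\bigr)
=-2f\,s(p)=-2\,s\bigl(\langle b,g(f\otimes b')\rangle\bigr).
\]
The value of $s(f)$ at $s\gamma$ is the value of $f$ at $\gamma$. We
therefore obtain linear maps $r\colon V\to V'$ and $g\colon V'\to V$
with
\begin{gather*}
r(V_m)\subset V'_{m+1},\qquad g(V'_m)\subset V_{m+1},\\
gr=-2\alpha(\gamma),\qquad (ra,c)=-2(a,gc).
\end{gather*}
In particular $r$ is injective and $(ra,ra)=4\alpha(\gamma)(a,a)$.

For (1), let $a\in V_m\cap V_m^\perp$. Then $ra\in V'_{m+1}$. Since $g$
maps $V'_{m-1}$ into $V_m$, the vector $ra$ is orthogonal to
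$V'_{m-1}$, so it is primitive. It is isotropic because $a$ is. Hence
$ra=0$ and $a=0$.

For (2), let $a\in V_m\cap V_{m+2k+2}^\perp$. Then $ra$ lies in
$V'_{m+1}$ and is orthogonal to $V'_{m+1+2k}$. Again $ra=0$ and $a=0$.
\end{proof}

\begin{Lemma}\label{descent}
If $sx<x$, then $V(B_x,y,\gamma)$ and $V(B_x,sy,s\gamma)$ are
isomorphic as filtered spaces, and their forms agree up to a nonzero
scalar.
\end{Lemma}

\begin{proof}
The involution $\sigma(f\otimes b)=s(f)\otimes b$ of $B_sB_{sx}$ has
degree zero. It is linear on the right and $s$-semilinear on the left.
It sends the summand $B_x$ to an indecomposable summand, which by
Krull--Schmidt and \ref{facts}(3) is isomorphic to some $B_z$ with
$z\le x$. Since $\Gamma_x(\sigma B_x)=\sigma(\Gamma_{sx}B_x)\ne0$, we
have $z=x$.

Thus $B_x$ has an automorphism $\tau$ of degree zero which is linear on
the right and $s$-semilinear on the left. It carries $\Gamma_yB_x$ onto
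$\Gamma_{sy}B_x$. The form $s(\langle\tau b,\tau b'\rangle)$ is
invariant and nonzero, hence a nonzero multiple of
$\langle b,b'\rangle$. Now take the fibres at $\gamma$ and $s\gamma$.
\end{proof}

\begin{Theorem}[Local hard Lefschetz with defect]\label{defect}
For any Coxeter system, all $x,y,w\in W$ and all $\gamma\in wC$, the
space $V(B_x,y,\gamma)$ has defect at most $\max(l(w)-1,0)$.
\end{Theorem}

\begin{proof}
We use induction on $l(w)$, for all $x$ and $y$ at once. The case $w=e$
is \ref{definite}. Otherwise choose $s$ with $sw<w$, so that
$s\gamma\in swC$. If $sx<x$, the claim follows from \ref{descent} and
the induction hypothesis.

Suppose $sx>x$. If $l(w)=1$, then $V(B_sB_x,sy,s\gamma)$ is definite by
\ref{definite}, and \ref{wall}(1) applies. If $l(w)\ge2$, then by
\ref{facts}(3) this space is an orthogonal sum of spaces
$V(B_z,sy,s\gamma)$ with rescaled forms. By induction it has defect at
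most $l(w)-2$, and \ref{wall}(2) applies.
\end{proof}

\section{From tilting modules to bimodules}

\begin{Remark}\label{dictionary}
We return to the setting of \ref{blocks} and take bimodules for
$W_\bl$. Let $\hat R$ be the completion of $\CC\otimes R$ at the
origin. The pairing of \ref{deform} arises by base change from the
corresponding pairing over $\hat R$. The last section of \cite{SA}
identifies the latter before a line is chosen, as follows.

After a twist of the action of $\hat R$ by $w_\bl$, it is the
completion of the pairing between the equivariant costalk and the dual
of the equivariant stalk of an intersection cohomology complex. The
complex belongs to the Schubert variety of $xW_\lambda$ in a partial
flag variety with Weyl group $W_\bl$, and is restricted to the cell of
$yW_\lambda$. Since $x$ and $y$ are longest in their cosets, smooth
pullback to the full flag variety does not change this pairing. There,
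again by \cite{SA}, it becomes the composition pairing
\[
\Hom(R_y,B_x)\times\Hom(B_x,R_y)\longrightarrow pR .
\]
Here $R_y$ is $R$ with the right action twisted by $y$, homomorphisms
of all degrees are taken, and $p$ generates the image of the pairing
for $x=y$.

The first factor is $\Gamma_yB_x$. So is the second, by means of
$b\mapsto\langle b,-\rangle$. The pairing is therefore the intersection
form on $\Gamma_yB_x$, divided by $p$. By \ref{facts}(2) for $x=y$, the
polynomial $p$ restricts on any regular line to a nonzero multiple of
$t^{l(y)}$. We obtain an identification
\[
H^\lambda_{y,x}=\CC\otimes_R\Gamma_yB_x ,
\]
independent of $\gamma$, under which $F^i_\gamma$ is
$\mathsf F^{i+l(y)}$ for the line through $w_\bl\gamma$. We define the
\textbf{grading filtration} by $G^i=\mathsf G^{i+l(y)}$. Its layers
have dimension $h^i_{y,x}$ by \ref{facts}(2).
\end{Remark}

\begin{proof}[Proof of Theorem \ref{main}(1)]
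One of the two points $\pm w_\bl\gamma$ is negative on exactly
$\ind_\lambda(\gamma)$ elements of $\Phi_\bl\cap\Phi^+$. This point
lies in the translate of the dominant chamber of $W_\bl$ by an element
of length $\ind_\lambda(\gamma)$. Both points span the same line. The
claim now follows from \ref{defect}, \ref{smith}(1) and
\ref{dictionary}.
\end{proof}

\begin{Remark}\label{exact}
From now on $\lambda=0$. Call a regular $\gamma\in\fh^*$ \textbf{exact}
if $V(B_x,y,\gamma)$ has defect zero for all $x,y\in W$. By
\ref{smith}(2) and \ref{dictionary}, formula \eqref{formula} holds for
all $x,y$ in the direction $\gamma$ if and only if $w_0\gamma$ is
exact. Exactness depends only on the line, and it is preserved by the
diagram automorphism $-w_0$. So the condition is also equivalent to the
exactness of $\gamma$. It is the local hard Lefschetz property of
\cite[\S1.5]{W}. A chamber is good if and only if all its points are
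exact.
\end{Remark}

\section{Equivariant multiplicities}

\begin{Remark}
In the rest of the paper $\Phi$ is simply laced, and we call its
elements roots. To find directions that are not exact we follow
\cite{W} and use the nil Hecke ring \cite{KK}. In the twisted group
ring of $W$ over the fraction field of $R$, put
$\xi_s=\alpha_s^{-1}(1-s)$. A product of such elements vanishes if the
word is not reduced. For a reduced word for $x$ it equals an element
$\xi_x=\sum_ye_{y,x}\,y$ which depends only on $x$.
\end{Remark}

\begin{Lemma}\label{vanish}
Let $y\le x$ and let $\gamma$ be regular. If $e_{y,x}(\gamma)=0$, then
$V=V(B_x,y,\gamma)$ does not have defect zero.
\end{Lemma}

\begin{proof}
The stalk has one generator $c$ in degree $-l(x)$, and its square under
the local form is a positive multiple of $e_{y,x}$ by
\cite[Theorem 1.3]{W}. By \ref{stalk}, the image of $c$ spans
$V_{l(x)-2}^\perp$. If this line is isotropic, it is contained in
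$V_{l(x)-2}$.
\end{proof}

\begin{Lemma}\label{compute}
Let $J\subset S$, with longest element $w_J$ and positive roots
$\Phi_J^+$. Let $s_1,\dots,s_k\in J$, and let $u_1,\dots,u_m$ be
distinct elements of $S\setminus J$. If
\[
\varphi=\partial_{s_1}\cdots\partial_{s_k}
\bigl(1/(\alpha_{u_1}\cdots\alpha_{u_m})\bigr)
\]
is nonzero, then $x=s_1\cdots s_ku_1\cdots u_mw_J$ satisfies
$e_{e,x}=\varphi/\prod_{\alpha\in\Phi_J^+}\alpha$.
\end{Lemma}

\begin{proof}
For $Z=\sum z_y\,y$ put $\varepsilon(Z)=\sum_{y\in W_J}z_y$. Then
$\varepsilon(\xi_{u_1}\cdots\xi_{u_m})=1/(\alpha_{u_1}\cdots\alpha_{u_m})$,
and $\varepsilon(\xi_sZ)=\partial_s\varepsilon(Z)$ for $s\in J$. Write
$\pi_J$ for the product of the roots in $\Phi_J^+$. Since
$\xi_{w_J}=\pi_J^{-1}\sum_{u\in W_J}(-1)^{l(u)}u$, the coefficient of
$e$ in $Z\xi_{w_J}$ is $\varepsilon(Z)/\pi_J$. Apply this to
$Z=\xi_{s_1}\cdots\xi_{s_k}\xi_{u_1}\cdots\xi_{u_m}$. As $\varphi\ne0$,
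the product $Z\xi_{w_J}$ is nonzero and therefore equals $\xi_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take type $D_n$ with $n=\ell+1$. The simple roots are
$\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and
$\alpha_n=\epsilon_{n-1}+\epsilon_n$. Let $J=S\setminus\{s_1\}$ and
\[
x=s_2\cdots s_{n-2}\,s_{n-1}s_n\,s_{n-2}\cdots s_2\,s_1w_J .
\]
The operator $\partial_{n-2}\cdots\partial_2$ turns $1/\alpha_1$ into
$\prod_{i=2}^{n-1}(\epsilon_1-\epsilon_i)^{-1}$. Next,
\[
\partial_{n-1}\partial_n\frac1{\epsilon_1-\epsilon_{n-1}}
=\frac{2\epsilon_1}
{(\epsilon_1^2-\epsilon_{n-1}^2)(\epsilon_1^2-\epsilon_n^2)} .
\]
Each remaining operator $\partial_i$ contributes a factor
$(\epsilon_1+\epsilon_i)^{-1}$. Thus
$\varphi=2\epsilon_1/\prod_{i\ge2}(\epsilon_1^2-\epsilon_i^2)$, and by
\ref{compute} the function $e_{e,x}$ vanishes at the regular point
$\gamma=(0,n-1,n-2,\dots,1)$. The positive roots that are negative on
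$\gamma$ are the $\epsilon_1-\epsilon_i$. Hence $\gamma$ and
$w_0\gamma$ have index $\ell$.

The Schubert variety of $x$ is the inverse image of a tangent
hyperplane section of the quadric of dimension $2n-2$. Near its vertex
this section is the affine cone over a smooth quadric of dimension
$2n-4$. So $P_{e,x}=1+q^{n-2}$. With $d=\ell-1$, the grading filtration
of $H^0_{e,x}$ therefore has two layers of dimension one, numbered
$l(x)-2d$ and $l(x)$. By \ref{vanish} and \ref{smith}(3), the Andersen
filtration in the direction $w_0\gamma$ has a single layer of dimension
two, numbered $l(x)-d$. With $d-1$ in place of $d$, the upper bound
fails for $i=l(x)-d$ and the lower bound fails for $i=l(x)-d+1$.
\end{proof}

\begin{Proposition}\label{obstructions}
Let $\Psi\subset\Phi$ be a parabolic subsystem, that is, the
intersection of $\Phi$ with a subspace. Take the base of
$\Psi\cap\Phi^+$. In type $A$ number it $\alpha_1,\alpha_2,\dots$ along
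the diagram, starting from either end. In type $D_4$ call it $a,b,c,z$,
with $z$ the central node. Then no regular zero of the following
function is exact.
\begin{align*}
A_3:&\quad \alpha_1+2\alpha_2+\alpha_3,\\
A_4:&\quad (\alpha_1+\alpha_2+\alpha_3)
(\alpha_1+\alpha_2+\alpha_3+\alpha_4)-\alpha_1(\alpha_1+\alpha_2),\\
A_5:&\quad (1-s_2)(1-s_4)\bigl(1/(\alpha_1\alpha_3\alpha_5)\bigr),\\
D_4:&\quad (z+b+c)(a+z+b+c)-bc .
\end{align*}
The function for $D_4$ is invariant under $s_a$ and $s_z$.
\end{Proposition}

\begin{proof}
We can write $\Psi\cap\Phi^+=w\Phi_K^+$ with $K\subset S$ and $w$
shortest in $wW_K$. For $x\in W_K$ we have $\xi_{wx}=\xi_w\xi_x$, and
$w$ is the only element of $wW_K$ which is $\le w$. Hence
$e_{w,wx}=e_{w,w}\,w(e_{e,x})$, where $1/e_{w,w}$ is a product of
roots. By \ref{vanish} and \ref{compute} it suffices to show that each
function is one of the $\varphi$ in \ref{compute}, up to a product of
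roots and their inverses. Direct computation gives, in the respective
types,
\begin{align*}
\partial_1\partial_3\frac1{\alpha_2}
&=\frac{\alpha_1+2\alpha_2+\alpha_3}
{\alpha_2(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)
(\alpha_1+\alpha_2+\alpha_3)},\\
\partial_2\partial_4\frac1{\alpha_1\alpha_3}
&=\frac{(\alpha_1+\alpha_2+\alpha_3)
(\alpha_1+\alpha_2+\alpha_3+\alpha_4)-\alpha_1(\alpha_1+\alpha_2)}
{\alpha_1\alpha_3(\alpha_3+\alpha_4)(\alpha_1+\alpha_2)
(\alpha_2+\alpha_3)(\alpha_2+\alpha_3+\alpha_4)},\\
\partial_2\partial_4\frac1{\alpha_1\alpha_3\alpha_5}
&=\frac1{\alpha_2\alpha_4}(1-s_2)(1-s_4)
\frac1{\alpha_1\alpha_3\alpha_5},\\
\partial_a\partial_z\frac1{bc}
&=\frac{(z+b+c)(a+z+b+c)-bc}{bc(z+b)(z+c)(a+z+b)(a+z+c)} .
\end{align*}
The reflection $s_a$ fixes $b$ and $c$ and exchanges $z+b+c$ with
$a+z+b+c$. The reflection $s_z$ fixes $z+b+c$ and adds $z(z+b+c)$ to
both $(z+b+c)(a+z+b+c)$ and $bc$. This proves the last assertion.
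\end{proof}

\begin{Remark}\label{complex}
The function for $A_3$ is the one behind Williamson's counterexample.
In the usual coordinates for $\mathfrak{sl}_5$, taken modulo
translation, the function for $A_4$ is
\begin{equation}\label{A4}
(\gamma_1-\gamma_4)(\gamma_1-\gamma_5)
-(\gamma_1-\gamma_2)(\gamma_1-\gamma_3).
\end{equation}
It vanishes at $\gamma=(0,-1-3\mathrm i,-2+6\mathrm i,-4,-5)$. Thus
\eqref{formula} can fail for a complex direction whose real part is
strictly dominant.
\end{Remark}

\section{Geometry of the chambers}

\begin{Remark}
It remains to prove the necessity statements in Theorem
\ref{chambers}. Let $\cD$ be a good chamber. Write $\Phi^+_\cD$ for the
roots that are positive on $\cD$, and $\Pi$ for the base of
$\Phi^+_\cD$. Since $\cD$ is connected, none of the functions in
\ref{obstructions} takes both signs on $\cD$. The chamber $-\cD$ is
good as well.
\end{Remark}

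\begin{Lemma}\label{window}
Let $\Psi$ be a subsystem of type $A_4$ spanned by four elements of
$\Pi$. Then the roots in $(\Psi\cap\Phi^+_\cD)\setminus\Pi$ either all
lie in $\Phi^+$ or all lie in $-\Phi^+$.
\end{Lemma}

\begin{proof}
Choose coordinates with
$\Psi\cap\Phi^+=\{\epsilon_i-\epsilon_j\mid1\le i<j\le5\}$. As $\Pi$ is
linearly independent, $\cD$ projects onto a full chamber of $\Psi$. So
$(\gamma_1,\dots,\gamma_5)$ runs, up to translation, through all tuples
with a fixed relative order.

For $i<j<k<m$, the function $\gamma_i+\gamma_j-\gamma_k-\gamma_m$ does
not change sign, by the case $A_3$ of \ref{obstructions}. Hence neither
of the two intervals with end points $\gamma_i,\gamma_j$ and
$\gamma_k,\gamma_m$ contains the other. We write $ij\succ km$ if the
first interval has both the larger minimum and the larger maximum.
Otherwise $km\succ ij$.

Compare $12$ with the three pairs in $\{3,4,5\}$. If both directions
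occurred, then one of $\gamma_3,\gamma_4,\gamma_5$ would lie above both
$\gamma_1$ and $\gamma_2$, and another below both. This has just been
excluded. The same argument applies to $45$ and the pairs in
$\{1,2,3\}$. Replacing $\cD$ by $-\cD$ if necessary, we may thus assume
\[
12\succ34,\ 35,\ 45\qquad\text{and}\qquad 13,\ 23\succ45 .
\]
Then $\max(\gamma_1,\gamma_2)$ is the largest coordinate and
$\min(\gamma_4,\gamma_5)$ is the smallest. The other three coordinates
are $p=\min(\gamma_1,\gamma_2)$, $\gamma_3$ and
$q=\max(\gamma_4,\gamma_5)$. Among these three, $p$ is not the smallest
and $q$ is not the largest. Three orders remain.

If $p>\gamma_3>q$, the only possible inversions are $(1,2)$ and
$(4,5)$. Suppose $\gamma_3>p>q$. If $p=\gamma_1$, then
$\gamma_2,\gamma_3>\gamma_1>\gamma_4,\gamma_5$. The function \eqref{A4}
would then be negative for large $\gamma_2,\gamma_3$ and positive for
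very negative $\gamma_4,\gamma_5$. So $p=\gamma_2$, and the only
possible inversions are $(2,3)$ and $(4,5)$. The order $p>q>\gamma_3$
is treated in the same way, with the diagram numbered from the other
end.

In every case the roots of $\Psi\cap\Phi^+$ that are negative on $\cD$
are pairwise orthogonal simple roots of $\Psi\cap\Phi^+$. The product
of their reflections carries $\Psi\cap\Phi^+$ to $\Psi\cap\Phi^+_\cD$,
and carries each of them to its negative. These negatives are therefore
in $\Pi$, and all other roots of $\Psi\cap\Phi^+_\cD$ are in $\Phi^+$.
\end{proof}

\begin{Lemma}\label{fork}
Let $b,c\in\Pi\setminus\Phi^+$ be distinct and orthogonal. Let $\pi$ be
the sum of the nodes strictly between them in the diagram of $\Pi$.
Suppose that $b,c,\pi$ lie in a parabolic subsystem $\Psi$ of type
$D_4$, and let $a,b,c,z$ be the base of $\Psi\cap\Phi^+_\cD$, with $z$
central. Then at least one of $z+b$, $z+c$, $a+z+b$, $a+z+c$ is not in
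$\Phi^+$.
\end{Lemma}

\begin{proof}
Suppose all four are in $\Phi^+$. The positive system
$\Psi'=s_bs_c(\Psi\cap\Phi^+_\cD)$ has the base $a,-b,-c,z+b+c$. Its
nine roots outside the span of $a$ and $z+b+c$ are $-b$, $-c$, the four
given roots, and
\begin{gather*}
z=(z+b)-b,\qquad a+z=(a+z+b)-b,\\
a+2z+b+c=(a+z+b)+(z+c).
\end{gather*}
All of them lie in $\Phi^+$. Hence $\Psi\cap\Phi^+=u\Psi'$ for some $u$
in the group generated by $s_a$ and $s_{z+b+c}$. By the invariance in
\ref{obstructions}, the function attached to the base of
$\Psi\cap\Phi^+$, labelled by means of $u$, equals the function
attached to the base of $\Psi'$. This function is
\[
N=z(a+z)-bc .
\]
The only roots of $\Psi\cap\Phi^+_\cD$ with Cartan integer $-1$ against
both $b$ and $c$ are $z$ and $a+z$. So $\pi$ is one of these two.

Consider the point in the closure of $\cD$ where $b=c=1$ and the other
elements of $\Pi$ vanish. There $\pi=0$, so $N=-1$. At the point where
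$b=c=0$ and the other elements of $\Pi$ equal $1$, we have $N>0$. Thus
$N$ takes both signs on $\cD$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chambers}]
Chambers of index at most one are good by \ref{main}(1). Let $\cD$ be
good. In type $A$ we consider the diagram of $\Pi$ as a single path. In
types $D$ and $E$, let $z$ be the branch node and $a,b,c$ its
neighbours, with $a$ on a longest arm. We consider the two paths from
the end of that arm to the ends of the other two arms. By our
assumptions on the rank, each path has at least four nodes. Together
the paths cover all edges, and they have an edge in common.

Apply \ref{window} to each set of four consecutive nodes on a path.
Successive sets share an edge, so the signs agree. After replacing
$\cD$ by $-\cD$ if necessary, every sum of two or three consecutive
nodes on a path lies in $\Phi^+$. In particular
$I=\Pi\setminus\Phi^+$ consists of pairwise orthogonal roots. In types
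$D$ and $E$, Lemma \ref{fork} for the subsystem spanned by $a,b,c,z$
shows that $b$ and $c$ are not both in $I$.

Let $s_I$ be the product of the reflections in the elements of $I$. For
$\beta\in I$ we have $s_I\beta=-\beta\in\Phi^+$. For
$\beta\in\Pi\setminus I$, the root $s_I\beta$ is the sum of $\beta$ and
its neighbours in $I$. This is either $\beta$ itself or a sum of two or
three consecutive nodes on one of the paths, so it lies in $\Phi^+$.
Thus $s_I\Pi$ is the base of $\Phi^+$. It follows that $\cD=s_IC$, that
$-I$ consists of simple roots of $\Phi^+$, and that
\begin{equation}\label{almost}
\Phi^+_\cD\setminus I\subset\Phi^+ .
\end{equation}

In types $D$ and $E$, suppose that $I$ has two distinct elements.
Together with the sum of the nodes between them they span a subsystem
of type $A_3$. Every such subsystem lies in a parabolic subsystem of
type $D_4$. In type $D_n$ this holds because it involves at most four
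coordinates. In type $E_n$ it holds because all subsystems of type
$A_3$ are conjugate. The four roots named in \ref{fork} are not simple
for $\cD$, so they lie in $\Phi^+$ by \eqref{almost}. This contradicts
\ref{fork}. Hence $|I|\le1$, which proves (1).

In type $A$, suppose that $I$ has three distinct elements. They involve
six coordinates, which determine a subsystem of type $A_5$. The chamber
$\cD$ projects onto the full chamber of this subsystem in which exactly
$\alpha_1,\alpha_3,\alpha_5$ are negative. That chamber contains the
points with $\alpha_1=\alpha_3=\alpha_5=-1$ and
$\alpha_2=\alpha_4=u>2$. At these points the function for $A_5$ in
\ref{obstructions} has the value
\[
-1+\frac2{(u-1)^2}+\frac1{(u-1)^2(2u-1)} .
\]
This is positive for $u$ near $2$ and negative for large $u$, a
contradiction. Hence $|I|\le2$, which proves (2).
\end{proof}

\end{document}
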